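\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Def}{\mathcal{C}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Base}{\mathcal{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\der}{\mathrm{d}}

\begin{document}
\title[Darboux coordinates from a circle action]{Darboux coordinates for convex projective 2-orbifolds from a circle action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The convex projective structures on a closed oriented hyperbolic 2-orbifold $\Orb$ form a symplectic manifold $\Def(\Orb)$. Choi and Jung proved that it has global Darboux coordinates. We give a short proof that neither cuts the orbifold nor uses a computer. Hitchin's parametrization makes $\Def(\Orb)$ a vector space with a linear circle action whose moment map is proper, and Moser's method then makes the symplectic form constant. The same argument shows that the $\PSL_n(\R)$-Hitchin component of $\Orb$ is a standard symplectic vector space for every $n\ge 2$.
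\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Throughout, $\Orb$ is a closed oriented 2-orbifold with $\chi(\Orb)<0$, and $\Def(\Orb)$ is its deformation space of convex projective structures. This space carries the Atiyah--Bott--Goldman symplectic form $\omega^{\Orb}$, due to Goldman \cite{goldman1984} for surfaces and to Huebschmann \cite{huebschmann1995} for orbifolds. It is a cell \cite{choi2005}, but that alone does not provide global Darboux coordinates: for $N\ge2$, some symplectic structures on $\R^{2N}$ do not embed in the standard one \cite{gromov1985}.

The model result is Wolpert's theorem that Fenchel--Nielsen coordinates on Teichm\"uller space are Darboux \cite{wolpert1985}. Convex projective surfaces were treated by Kim \cite{kim1999} and Choi--Jung--Kim \cite{choi2020}. Hitchin components of surfaces in higher rank were treated by Sun--Zhang \cite{sz2017}, Sun--Wienhard--Zhang \cite{swz2020} and Bonahon--S\"ozen--Zeybek \cite{bsz2024}. All of these works cut the surface along curves or laminations.

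For orbifolds the theorem is due to Choi and Jung \cite[Theorem 1.4]{choijung}. Their proof, the only one known to us, has four stages. They construct symplectic forms for orbifolds with boundary. They prove a decomposition theorem for cutting along curves and along arcs between cone points of order two. They evaluate the form on the elementary pieces with Mathematica. Finally, they apply the action-angle theorem of \cite{choi2020}.

Here the orbifold is left uncut, and one Hamiltonian function takes the place of an integrable system.

\subsection{Statement of results}
The proof has two steps. The first produces the Hamiltonian.

\begin{theorem}\label{circle}
There is a diffeomorphism from a finite-dimensional real vector space $V$ onto $\Def(\Orb)$ with the following property. If $\omega$ is the pull-back of $\omega^{\Orb}$, then $V$ carries a linear circle action, with generating vector field $X$, and a smooth function $\mu$ such that
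\begin{enumerate}
\item[(a)] $X$ vanishes only at $0$;
\item[(b)] $\iota_X\omega=\der\mu$;
\item[(c)] $\{\mu\le c\}$ is compact for every $c\in\R$.
\end{enumerate}
\end{theorem}

The space $V$ consists of holomorphic differentials, and $\mu$ is a multiple of the energy of a Higgs field. The parametrization is Hitchin's \cite{hitchin1992}, and Alessandrini--Lee--Schaffhauser \cite{als2023} extended it to orbifolds. That the energy is a proper moment map for the rotation of the Higgs field is also an idea of Hitchin \cite[Sections 6--7]{hitchin1987}. We verify (b) and (c) directly. On $V$, properness follows from a matrix inequality.

The second step is a statement about vector spaces.

\begin{theorem}\label{linear}
Let $\omega$ be any symplectic form on a finite-dimensional real vector space $V$. Suppose that a linear circle action and a smooth function $\mu$ satisfy \textup{(a)}, \textup{(b)} and \textup{(c)}. Then there is a diffeomorphism $f:V\to V$ such that $f^*\omega$ has constant coefficients.
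\end{theorem}

This is a special case of results of Karshon--Tolman \cite[Section 2]{kt2005} and Karshon--Ziltener \cite{kz2018}. We prove it in full by Moser's method \cite{moser1965}. Together, the two steps give the theorem of Choi and Jung.

\begin{theorem}\label{mainthm}
For every closed oriented 2-orbifold $\Orb$ with $\chi(\Orb)<0$, there is a diffeomorphism $(x_1,y_1,\dots,x_N,y_N):\Def(\Orb)\to\R^{2N}$ such that
\[
\omega^{\Orb}=\sum_{k=1}^N\der x_k\wedge\der y_k .
\]
\end{theorem}

Our contribution is the observation that these ideas combine to prove Theorem \ref{mainthm}. To our knowledge this has not been noticed before. A different Hamiltonian circle action, which rotates the Labourie--Loftin cubic differential of a surface, is studied in \cite{tamburelli2026,cao2026}. It fixes the whole Fuchsian locus, so it satisfies neither (a) nor (c).

We quote the standard description of $\Def(\Orb)$ and of the Goldman form (Sections \ref{convex} and \ref{form}), and Hitchin's parametrization for closed surfaces (Theorem \ref{hitchin}). The last is a substantial analytic theorem, but its statement involves no symplectic form. We use no result of \cite{choijung} and no earlier construction of Darboux coordinates. Unlike the coordinates of \cite{choijung}, ours are not built from length functions.

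Choi and Jung raise the problem of extending their theorem to $\PSL_n(\R)$, and note that symplectic coordinates on the elementary pieces are missing in that case. Our proof has no such pieces, and it gives the extension.

\begin{theorem}\label{higher}
For every $n\ge2$, the $\PSL_n(\R)$-Hitchin component of $\Orb$, with its Atiyah--Bott--Goldman form, is symplectomorphic to a standard symplectic vector space.
\end{theorem}

\subsection{Organization of the paper}
Section \ref{prelim} recalls the symplectic form and passes to a surface covering $\Orb$. Section \ref{higgs} identifies $\Def(\Orb)$ with a vector space. Theorem \ref{circle} is proved in Section \ref{action}, and Theorems \ref{linear}, \ref{mainthm} and \ref{higher} in Section \ref{darboux}.

\section{Orbifolds and their deformation spaces}\label{prelim}
In this section we realize $\Def(\Orb)$ inside the deformation space of a closed surface. Until Section \ref{rank}, $G$ denotes $\SL_3(\R)=\PSL_3(\R)$, with Lie algebra $\mathfrak g$.

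\subsection{Convex projective structures}\label{convex}
Write $\Orb=\mathbb H^2/\Gamma$, compatibly with the orientation, where $\Gamma\subset\PSL_2(\R)$ is discrete and cocompact. Let $\rho_0:\Gamma\to G$ be the restriction of the irreducible representation $\PSL_2(\R)\to G$.

\begin{theorem}[Choi--Goldman \cite{choi1993,choi2005}]
Holonomy identifies $\Def(\Orb)$ with the connected component of $[\rho_0]$ in $\Hom(\Gamma,G)/G$.
\end{theorem}

This identification defines the smooth structure of $\Def(\Orb)$ in the usual way \cite{weil1964,goldman1984,choi2005}. The preimage $\Rep(\Orb)\subset\Hom(\Gamma,G)$ of the component is a manifold, the projection $\Rep(\Orb)\to\Def(\Orb)$ is a smooth principal $G$-bundle, and $T_{[\rho]}\Def(\Orb)=H^1(\Gamma;\mathfrak g_\rho)$.

By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup $\Gamma'$ of finite index. Then $S=\mathbb H^2/\Gamma'$ is a closed Riemann surface of genus at least two, on which the finite group $D=\Gamma/\Gamma'$ acts holomorphically. The statements above apply to $S$ as well. Restriction to $\Gamma'$ is a smooth map
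\[
r:\Def(\Orb)\to\Def(S).
\]

\subsection{The symplectic form}\label{form}
The Atiyah--Bott--Goldman form is
\[
\omega^{\Orb}(u,v)=\langle\Tr(u\cup v),[\Orb]\rangle,\qquad u,v\in H^1(\Gamma;\mathfrak g_\rho),
\]
where $[\Orb]\in H_2(\Gamma;\R)\cong\R$ is the fundamental class. Other conventions multiply it by a nonzero constant, which does not affect Theorem \ref{mainthm}. The covering $S\to\Orb$ sends $[S]$ to $|D|[\Orb]$, so naturality of the cup product gives
\begin{equation}\label{cover}
r^*\omega^S=|D|\,\omega^{\Orb}.
\end{equation}

Goldman \cite{goldman1984} proved that $\omega^S$ is symplectic, and we shall use his de Rham description of it. Let $\nabla_t$ be a smooth path of flat $\SL_3(\CC)$-connections on a fixed bundle over $S$. Suppose that their holonomies, up to conjugation over $\CC$, trace a path in $\Def(S)$ with initial velocity $u$. We then say that the 1-form $\frac{\der}{\der t}\big|_{t=0}\nabla_t$ \emph{represents} $u$ at $\nabla_0$. If $a$ and $b$ represent $u$ and $v$ at the same connection, then
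\begin{equation}\label{derham}
\omega^S(u,v)=\int_S\Tr(a\wedge b).
\end{equation}
In particular, this integral is real.

\subsection{Restriction to a finite cover}
Conjugation of $\Gamma'$ by $\Gamma$ induces a smooth action of $D$ on $\Def(S)$, which fixes $r[\rho_0]$. Let $F$ be the component of the fixed set $\Def(S)^D$ containing this point. It is a submanifold because $D$ is finite. The next lemma is a smooth version of a result of \cite{als2023}.

\begin{lemma}\label{restriction}
The map $r$ is a diffeomorphism from $\Def(\Orb)$ onto $F$.
\end{lemma}

\begin{proof}
The image of $r$ is connected and fixed by $D$, so it lies in $F$. Conversely, let $[\sigma]\in F$. For each $\gamma\in\Gamma$ there is an element $\hat\sigma(\gamma)\in G$ such that
\[
\sigma(\gamma x\gamma^{-1})=\hat\sigma(\gamma)\,\sigma(x)\,\hat\sigma(\gamma)^{-1}\qquad\text{for all }x\in\Gamma'.
\]
Since $\Rep(S)\to\Def(S)$ is a principal bundle, $\hat\sigma(\gamma)$ is unique and depends smoothly on $\sigma$. Uniqueness shows that $\hat\sigma$ is a homomorphism, that it extends $\sigma$, and that no other homomorphism $\Gamma\to G$ does. The map $[\sigma]\mapsto[\hat\sigma]$ sends the connected set $F$ into the component of $[\rho_0]$. It is therefore a smooth inverse of $r$.
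\end{proof}

The group $D$ preserves $\omega^S$, and the fixed set of a finite group of symplectomorphisms is a symplectic submanifold. So Lemma \ref{restriction} and \eqref{cover} also recover the fact that $\omega^{\Orb}$ is symplectic.

\section{Preliminaries on Higgs bundles}\label{higgs}
We now state Hitchin's parametrization of $\Def(S)$ and take its $D$-invariant part. Let $K$ be the canonical bundle of $S$, and put
\[
E=K\oplus K^0\oplus K^{-1},\qquad \Base=H^0(S,K^2)\oplus H^0(S,K^3).
\]
Each $q=(q_2,q_3)\in\Base$ defines a holomorphic $\End E$-valued $(1,0)$-form
\[
\Phi_q=\begin{pmatrix}0&q_2&q_3\\1&0&q_2\\0&1&0\end{pmatrix}.
\]
Viewing $\Phi_q$ as a section of $\End E\otimes K$, we have
\begin{equation}\label{traces}
\Tr\Phi_q^2=4q_2,\qquad\Tr\Phi_q^3=3q_3 .
\end{equation}

\begin{theorem}[Hitchin \cite{hitchin1992}]\label{hitchin}
For each $q\in\Base$ there is a unique Hermitian metric $h_q$ on $E$, inducing the standard metric on $\det E=K^0$, for which the connection
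\[
\nabla_q=A_q+\Phi_q+\Phi_q^*
\]
is flat. Here $A_q$ is the Chern connection of $h_q$, and $\Phi_q^*$ is the $h_q$-adjoint of $\Phi_q$. The metric depends smoothly on $q$. The holonomy of $\nabla_q$, up to conjugation over $\CC$, determines a unique point $\mathcal H(q)\in\Def(S)$, and $\mathcal H:\Base\to\Def(S)$ is a diffeomorphism.
\end{theorem}

The theorem rests on the nonabelian Hodge correspondence \cite{hitchin1987,donaldson1987,corlette1988,simpson1988}. Smoothness in both directions is the standard consequence of the implicit function theorem, since the Higgs bundles $(E,\Phi_q)$ are stable and the connections $\nabla_q$ are irreducible. See also \cite{slegers} for the dependence on the representation.

The action of $D$ on $S$ lifts to $K$ and $E$, and is linear on $\Base$. Let $V=\Base^D$ be the subspace of invariant differentials.

\begin{corollary}[compare \cite{als2023}]\label{param}
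The map $r^{-1}\circ\mathcal H:V\to\Def(\Orb)$ is a diffeomorphism. It pulls $\omega^{\Orb}$ back to $|D|^{-1}(\mathcal H^*\omega^S)|_V$.
\end{corollary}

\begin{proof}
For $\delta\in D$ we have $\delta^*\Phi_q=\Phi_{\delta^*q}$. Uniqueness of the metric gives $\delta^*\nabla_q=\nabla_{\delta^*q}$, so $\mathcal H$ is $D$-equivariant. Thus $\Def(S)^D=\mathcal H(V)$. This set is connected, so it equals $F$. Now apply Lemma \ref{restriction} and \eqref{cover}.
\end{proof}

\section{The circle action and its moment map}\label{action}
In this section we prove Theorem \ref{circle}. We work on $\Base$ and restrict to $V$ at the end. The circle acts linearly on $\Base$ by
\[
R_\theta(q_2,q_3)=(e^{2i\theta}q_2,\,e^{3i\theta}q_3),
\]
with generating vector field $X(q)=(2iq_2,3iq_3)$. The \emph{energy} is the smooth function
\[
\mathcal E(q)=i\int_S\Tr(\Phi_q\wedge\Phi_q^*).
\]

\begin{lemma}\label{moment}
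We have $\iota_X\mathcal H^*\omega^S=\der\mathcal E$.
\end{lemma}

\begin{proof}
Fix $q$, and write $h,A,\Phi$ for $h_q,A_q,\Phi_q$. We find representatives at $\nabla_q$ for $X(q)$ and for an arbitrary $v\in T_q\Base=\Base$, and insert them in \eqref{derham}.

Since $\Phi$ is holomorphic, the curvature of $A+e^{i\theta}\Phi+e^{-i\theta}\Phi^*$ is $F_A+[\Phi,\Phi^*]$. This is independent of $\theta$, hence zero. The holomorphic automorphism $g_\theta=\operatorname{diag}(e^{i\theta},1,e^{-i\theta})$ of $E$ satisfies $g_\theta^{-1}\Phi_{R_\theta q}\,g_\theta=e^{i\theta}\Phi$. By uniqueness of the metric, $g_\theta^*h_{R_\theta q}=h$, and so
\[
g_\theta^*\nabla_{R_\theta q}=A+e^{i\theta}\Phi+e^{-i\theta}\Phi^* .
\]
Therefore $i(\Phi-\Phi^*)$ represents $\der\mathcal H(X(q))$.

Next write $h_{q+tv}=h(P_t\,\cdot\,,\cdot)$, where $P_t$ is positive and $h$-self-adjoint. The automorphism $P_t^{-1/2}$ pulls $h_{q+tv}$ back to $h$. It therefore pulls $\nabla_{q+tv}$ back to a connection $A(t)+\Phi(t)+\Phi(t)^*$, where $A(t)$ is $h$-unitary, $\Phi(t)$ has type $(1,0)$, and the adjoint is taken with respect to the fixed metric $h$. Thus $\dot A+\dot\Phi+\dot\Phi^*$ represents $\der\mathcal H(v)$, and
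\[
\mathcal E(q+tv)=i\int_S\Tr\bigl(\Phi(t)\wedge\Phi(t)^*\bigr).
\]

On real tangent vectors of $S$, the forms $i(\Phi-\Phi^*)$ and $\dot\Phi+\dot\Phi^*$ take Hermitian values, while $\dot A$ takes skew-Hermitian values. So in \eqref{derham} the contribution of $\dot\Phi+\dot\Phi^*$ is real and that of $\dot A$ is purely imaginary. The total is real, so the contribution of $\dot A$ is zero. Since $(2,0)$-forms and $(0,2)$-forms vanish on $S$, we obtain
\begin{align*}
(\mathcal H^*\omega^S)(X(q),v)&=i\int_S\Tr\bigl((\Phi-\Phi^*)\wedge(\dot\Phi+\dot\Phi^*)\bigr)\\
&=i\int_S\Tr\bigl(\Phi\wedge\dot\Phi^*+\dot\Phi\wedge\Phi^*\bigr)=\der\mathcal E(v).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{proper}
Every sublevel set of $\mathcal E$ is compact.
\end{lemma}

\begin{proof}
In a local coordinate $z=x+iy$, write $\Phi_q=\varphi\,\der z$ and $q_j=f_j\,\der z^j$. The integrand of $\mathcal E$ is $2|\varphi|^2\,\der x\wedge\der y$, where $|\varphi|^2=\Tr(\varphi\varphi^*)$. This norm is submultiplicative, so \eqref{traces} and the Cauchy--Schwarz inequality give $|f_j|\le|\Tr\varphi^j|\le|\varphi|^j$ for $j=2,3$. Hence
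\[
\int_S|q_j|^{2/j}\le\mathcal E(q).
\]
The left side is a continuous function on the finite-dimensional space $H^0(S,K^j)$, positive away from $0$ and homogeneous of degree $2/j$. A bound on $\mathcal E(q)$ therefore bounds each $q_j$. So the sublevel sets are closed and bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Use the diffeomorphism of Corollary \ref{param}. The circle action commutes with $D$, so it preserves $V$. Property (a) is clear from the formula for $X$. With $\mu=|D|^{-1}\mathcal E|_V$, Lemma \ref{moment} gives (b) and Lemma \ref{proper} gives (c).
\end{proof}

\section{Global Darboux coordinates}\label{darboux}
We first prove Theorem \ref{linear}, then deduce the main theorem, and finally extend it to higher rank.

\subsection{Linearization}
We join $\omega$ to a constant form by rescaling. On a noncompact manifold, the trajectories in Moser's method may escape to infinity. Here they cannot, because they conserve the moment map.

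\begin{proof}[Proof of Theorem \ref{linear}]
By (a) and (b), the only critical point of $\mu$ is $0$. By (c), $\mu$ attains its minimum. After subtracting a constant, we thus have $\mu(0)=0$ and $\mu>0$ elsewhere.

\emph{Step 1: rescaling.} For $t\in[0,1]$ and $x\in V$, put
\[
\omega_t|_x=\omega|_{tx},\qquad\mu_t(x)=t^{-2}\mu(tx).
\]
By Taylor's formula, $\mu_t(x)$ extends smoothly to $t=0$, and $\mu_0$ is the quadratic part of $\mu$ at $0$. The form $\omega_0$ is constant and nondegenerate. For $t>0$, the form $\omega_t$ is $t^{-2}$ times the pull-back of $\omega$ by $x\mapsto tx$. So $\omega_t$ is a smooth path of symplectic forms ending at $\omega_1=\omega$. Since $X$ is linear, (b) gives
\begin{equation}\label{family}
\iota_X\omega_t=\der\mu_t\qquad(0\le t\le1).
\end{equation}
By Cartan's formula, each $\omega_t$ is therefore circle-invariant. Also, by \eqref{family} and (a), the nonnegative quadratic form $\mu_0$ has no critical point other than $0$. Hence it is positive definite.

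\emph{Step 2: a uniform bound.} Fix a norm on $V$ and a number $c>0$. There is an $\varepsilon>0$ such that $\mu(y)\ge\varepsilon|y|^2$ on the compact set $\{\mu\le c\}$. Indeed, near $0$ this follows from the positive definiteness of $\mu_0$, and away from $0$ it follows from $\mu>0$. If $0<t\le1$ and $\mu_t(x)\le c$, then $\mu(tx)\le c$, and so
\begin{equation}\label{bound}
\varepsilon|x|^2\le\mu_t(x)\le c .
\end{equation}
The same holds for $t=0$, because $\mu_0(x)=\lim_{t\to0}\mu_t(x)\ge\varepsilon|x|^2$.

\emph{Step 3: the Moser flow.} Let a dot denote $\partial/\partial t$. The closed form $\dot\omega_t$ has the primitive
\[
\alpha_t|_x=\int_0^1 s\,\dot\omega_t|_{sx}(x,\cdot)\,\der s ,
\]
which is circle-invariant because the action is linear. By Cartan's formula and \eqref{family},
\[
\der\bigl(\alpha_t(X)\bigr)=-\iota_X\dot\omega_t=-\der\dot\mu_t .
\]
Both $\alpha_t(X)$ and $\dot\mu_t$ vanish at $0$, so $\alpha_t(X)=-\dot\mu_t$. Define the vector field $Y_t$ by $\iota_{Y_t}\omega_t=-\alpha_t$. Along an integral curve $x(t)$ of $Y_t$,
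\[
\frac{\der}{\der t}\,\mu_t(x(t))=\dot\mu_t+\omega_t(X,Y_t)=\dot\mu_t+\alpha_t(X)=0 .
\]
By \eqref{bound}, every integral curve stays in a bounded set. It therefore extends to all of $[0,1]$, whatever its initial time. So $Y_t$ integrates to diffeomorphisms $f_t$ of $V$ with $f_0=\mathrm{id}$, and
\[
\frac{\der}{\der t}\,f_t^*\omega_t=f_t^*\bigl(\der\iota_{Y_t}\omega_t+\dot\omega_t\bigr)=0 .
\]
Thus $f_1^*\omega=\omega_0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Theorems \ref{circle} and \ref{linear}, $(\Def(\Orb),\omega^{\Orb})$ is symplectomorphic to $(V,\omega_0)$ with $\omega_0$ constant. The linear coordinates of a symplectic basis of $(V,\omega_0)$ are the required coordinates.
\end{proof}

\subsection{Higher rank}\label{rank}
Now let $G=\PGL_n(\R)$, and let $\Hit_n(\Orb)$ be the component of $[\rho_0]$ in $\Hom(\Gamma,G)/G$, as in \cite{als2023}.

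\begin{proof}[Proof of Theorem \ref{higher}]
Choose a square root of $K$, and set
\[
E=\bigoplus_{a=1}^nK^{(n+1-2a)/2},\qquad
\Base=\bigoplus_{j=2}^nH^0(S,K^j),\qquad
\Phi_q=e_-+\sum_{j=2}^nq_j\,e_+^{\,j-1}.
\]
Here the only nonzero entries of $e_\pm$ are $(e_-)_{a+1,a}=1$ and $(e_+)_{a,a+1}=a(n-a)/2$. Hitchin \cite{hitchin1992} proves Theorem \ref{hitchin} for these data, with $\mathcal H:\Base\to\Hit_n(S)$ given by projectivized holonomy. The connections $\nabla_q$ are irreducible. In place of \eqref{traces}, his construction provides conjugation-invariant polynomials $p_j$ on $\mathfrak{sl}_n(\CC)$, homogeneous of degree $j$, with $p_j(\Phi_q)=q_j$. The proof of Theorem \ref{circle} needs three adjustments.

First, Section \ref{prelim} requires $G$ to act freely on the representations, and irreducibility alone gives only properness. An element of $\PGL_n(\CC)$ centralizing a Hitchin representation of $\Gamma'$ commutes with its linear lift up to a character of order dividing $n$. On the kernel of this character the representation is again Hitchin, hence irreducible. So the element is trivial by Schur's lemma. It also follows that an element of $\PGL_n(\CC)$ conjugating one Hitchin representation to another is unique, hence real. Section \ref{prelim} now applies with $\Hit_n$ in place of $\Def$.

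Second, for even $n$ an element $\delta\in D$ may change the square root of $K$. Then $\delta^*(E,\Phi_q)\cong(E\otimes L,\Phi_{\delta^*q})$ for a line bundle $L$ with $L^2$ trivial. By uniqueness of the metric, $\delta^*\nabla_q$ is the tensor product of $\nabla_{\delta^*q}$ with the flat unitary connection on $L$. Their projectivized holonomies agree, so Corollary \ref{param} holds.

Third, let $R_\theta$ multiply $q_j$ by $e^{ij\theta}$, and take $g_\theta=\operatorname{diag}\bigl(e^{i(n+1-2a)\theta/2}\bigr)_{a=1}^n$. The proof of Lemma \ref{moment} is unchanged. In Lemma \ref{proper}, evaluating $p_j$ in a unitary frame gives $|f_j|=|p_j(\varphi)|\le C|\varphi|^j$ with $C$ depending only on $n$, and this suffices.

Thus Theorem \ref{circle} holds for $\Hit_n(\Orb)$, and Theorem \ref{linear} applies. For odd $n$ we have $G=\PSL_n(\R)$. For even $n$, dividing by $\PSL_n(\R)$ instead of $G$ gives a double cover of the contractible space $\Hit_n(\Orb)$, so each of its components is symplectomorphic to $\Hit_n(\Orb)$.
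\end{proof}

\end{document}
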